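\documentclass[a4paper,runningheads]{llncs}

\usepackage[english]{babel}
\usepackage{amsmath,amsfonts}

\newcommand\cc{\ensuremath{\mathbb{C}}}
\newcommand\pp{\ensuremath{\mathbb{P}}}
\newcommand\vpspace{\ensuremath{\mathsf{VPSPACE}}}
\newcommand\uvps{\ensuremath{\mathsf{Uniform\ VPSPACE}^0}}
\newcommand\vp{\ensuremath{\mathsf{VP}}}
\newcommand\vnp{\ensuremath{\mathsf{VNP}}}
\newcommand\vpbar{\ensuremath{\overline{\mathsf{VP}}}}
\newcommand\parc{\ensuremath{\mathsf{PAR}_{\cc}}}
\newcommand\pc{\ensuremath{\mathsf{P}_{\cc}}}
\newcommand\npc{\ensuremath{\mathsf{NP}_{\cc}}}
\newcommand\phc{\ensuremath{\mathsf{PH}_{\cc}}}
\newcommand\sharpc{\ensuremath{\#\mathsf{P}_{\cc}}}
\newcommand\psharp{\ensuremath{\mathsf{P}_{\cc}^{\#\mathsf{P}_{\cc}}}}
\newcommand\poly{\ensuremath{\mathsf{poly}}}
\newcommand\ck[1]{\ensuremath{\mathsf{C}_{#1}\mathsf{P}_{\cc}/\poly}}
\newcommand\chc{\ensuremath{\mathsf{CH}_{\cc}/\poly}}
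\newcommand\bl{\underline{L}}
\newcommand\G{\mathcal{G}}
\newcommand\Gb{\overline{\mathcal{G}}}
\newcommand\per{\mathrm{per}}

\title{Border complexity and a two-way transfer theorem over the complex field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\noindent\textbf{Abstract.}
Koiran and Perifel showed that \parc\ collapses to \pc\ if uniform
constant-free \vpspace\ families are easy to evaluate. We prove a transfer
theorem that works in both directions. The low-degree families in this class
are easy to \emph{approximate} if and only if \parc\ is contained in the
nonuniform counting hierarchy over \cc, and in that case one level of counting
is enough. The equivalence holds family by family: \vpbar\ consists exactly of
the low-degree families whose zero sets can be decided in that hierarchy.
These results are unconditional. Together with either of the border lower
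bounds for the permanent announced in November 2026, they separate \parc\ from
\npc, from the whole polynomial hierarchy \phc, and from \psharp.

\noindent{\em Keywords:} algebraic complexity, Blum-Shub-Smale model,
Valiant's model, border complexity, counting.

\section{Introduction}

Valiant's model measures how hard it is to evaluate a polynomial. The
Blum-Shub-Smale model measures how hard it is to decide membership in a
constructible set. A transfer theorem carries information from one model to
the other. The theorem of Koiran and Perifel~\cite{KP07} states that if all
\uvps\ families have uniform constant-free circuits of polynomial size, then
\parc, parallel polynomial time over \cc, equals \pc. Building
on~\cite{AGS26}, B\"urgisser~\cite{Bur26} recently obtained $\pc=\npc$ from
the collapse of the uniform constant-free versions of \vp\ and \vnp.

Two preprints~\cite{Claude26,OpenAI26} now announce that the permanent has no
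circuits of polynomial size, even if it only has to be approximated. This
refutes the hypotheses of both transfer theorems, which then say nothing about
decision problems. To learn something about \parc\ one needs a converse.

The closest result in that direction is B\"urgisser's factor
theorem~\cite{Bur04} (see also~\cite{Bur01}), which extends work of
Kaltofen~\cite{Kal89}: a low-degree factor of a polynomial with a small
circuit has small border complexity. A decision algorithm for a hypersurface
computes a multiple of its equation along the generic path. Hence
$\vnp\not\subseteq\vpbar$ implies $\pc\neq\parc$. The argument also covers
randomized algorithms, but we know of no version of it for \npc\ or any larger
class. There is a real obstacle. Eliminating a single existential block
produces polynomials, such as the knapsack polynomial, that are hard if the
permanent is hard to approximate~\cite{Pru26}. The factor theorem then gives
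no useful bound for them.

Here we prove a converse that allows any constant number of nested blocks of
quantifiers, and even of oracles that count complex solutions. Counting turns
out to be exactly the resource that makes the implication reversible. Our main
result (Theorem~\ref{th_main}) is that \parc\ lies in the nonuniform counting
hierarchy over \cc\ if and only if the low-degree \uvps\ families lie in
\vpbar. It also gives a necessary and sufficient condition for the nonuniform
form of the collapse in~\cite{KP07} (Corollary~\ref{cor_exact}). With the
announced lower bounds we obtain
$$\phc\neq\parc\qquad\mbox{and}\qquad\psharp\neq\parc,$$
the complex analogues of $\mathsf{PH}\neq\mathsf{PSPACE}$ and
$\mathsf{P}^{\#\mathsf{P}}\neq\mathsf{PSPACE}$. Only these separations and the
accompanying lower bound (Corollary~\ref{cor_sep}) depend on the two
preprints. We do not settle \pc\ versus \npc.

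We get around the obstacle by never computing the polynomials that elimination
produces. Their zero sets are complicated globally, but each \emph{branch} has
a Taylor expansion that is easy to approximate. We make this precise with a
cost function on varieties. The main technical point is that eliminating a
whole block of variables, by projection or by counting, multiplies the cost by
only a polynomial in the dimension.

{\bf \noindent Organization of the paper}. Section~\ref{sec_prelim} fixes the
models and quotes the results that we use. Section~\ref{sec_counting} defines
counting circuits and states our theorems. Section~\ref{sec_cost} introduces
the cost of a variety and relates it to border complexity.
Section~\ref{sec_elim} deals with elimination. The theorems are proved in
Section~\ref{sec_proof}.

\section{Notations and Preliminaries}\label{sec_prelim}

A \emph{variety} is a nonempty irreducible Zariski-closed subset of some
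$\cc^N$, and \emph{component} means irreducible component. We write $Z(f)$ for
the zero set of $f$. For $A\subseteq\cc^n\times\cc^\ell$ and $z\in\cc^n$ we
put $A_z=\{u:(z,u)\in A\}$. Limits refer to the Euclidean topology. We freely
use three standard facts. The Euclidean and Zariski closures of a
constructible set agree. A Zariski-open subset of a variety is connected. The
finite fibers of a constructible set have bounded cardinality.

\subsection{The Blum-Shub-Smale Model}

As in~\cite{KP07}, an \emph{algebraic circuit} has input gates, gates
$+,-,\times$, and test gates, which return $1$ on input $0$ and return $0$
otherwise. The output is a test gate. We also allow arbitrary complex
constants. Uniform families of polynomial size define \pc, and uniform
families of polynomial depth define \parc; in both cases the family uses a
fixed finite tuple of constants. A superscript $0$ forbids constants other
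than $0$ and $1$.

The class \npc\ and the polynomial hierarchy \phc\ are obtained from \pc\ by
quantifying over polynomially many complex variables~\cite{BCSS}. A function
in \sharpc\ counts the complex witnesses of a \pc\ predicate, the value
$\infty$ being allowed~\cite{BC06}. It is known that
$\phc\subseteq\parc$~\cite{FGM90} and $\psharp\subseteq\parc$~\cite{BC06}.

\subsection{Valiant's Model and Border Complexity}

For a polynomial or a polynomial map $f$, let $L(f)$ be the least number of
multiplications needed to compute it, affine operations being free. The
\emph{border complexity} $\bl(f)$ of a polynomial is the least $s$ such that
$f$ is a coefficientwise limit of polynomials $g$ with $\deg g\leq\deg f$ and
$L(g)\leq s$. A \emph{p-family} $(f_n)$ has polynomially bounded degree and
number of variables. It is in \vpbar\ if $\bl(f_n)$ is polynomially bounded.
This is the usual class: a polynomial in $n$ variables with $L\leq s$ has a
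circuit with $O((s+n)^2)$ gates, and truncating a circuit at degree $d$ costs
a factor $O(d^2)$.

A family of integer polynomials is in \uvps\ if it has polynomially many
variables, its degrees and coefficient bit sizes are $2^{n^{O(1)}}$, and each
bit of each coefficient is computable in polynomial space. The permanent is an
example. We need two facts about this class.

\begin{theorem}[{\cite[Proposition~1 and Theorem~4]{KP07}}]\label{th_kp}
\begin{enumerate}
\item Every \uvps\ family is computed by polynomial-space uniform
  constant-free arithmetic circuits of polynomial depth.
\item Every problem in $\parc^0$ is decided by algebraic circuits of
  polynomial size with additional gates that test whether $f_n$ vanishes at a
  point, for one \uvps\ family $(f_n)$.
\end{enumerate}
\end{theorem}

The next statement is used only in Corollary~\ref{cor_sep}. It comes from a
recent preprint whose proof we have not checked, and we quote it in the form
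given in~\cite{Pru26}.

\begin{theorem}[{announced in \cite[Theorem~1.1]{OpenAI26}}]\label{th_per}
There is $b>0$ such that, for all large $n$, the permanent $\per_n$ is not in
the Zariski closure of the set of degree-$n$ components of polynomials
computed over \cc\ with fewer than $\exp(b(\log n/\log\log n)^2)$ gates.
\end{theorem}

Independently, \cite[Theorem~1.4]{Claude26} announces the bound
$n^{\Omega((\log n)^{1/3})}$ for circuits over $\cc((\varepsilon))$ that
compute $\per_n+O(\varepsilon)$. The two notions of approximation are
polynomially equivalent (see~\cite{Bur04}), so either result gives
$(\per_n)\notin\vpbar$.

\section{Counting Circuits}\label{sec_counting}

\subsection{Definition}

\begin{definition}
A circuit of \emph{order} $0$ is an algebraic circuit. A circuit of order
$k+1$ may also contain \emph{counting gates}. Such a gate is labelled by a
circuit $C'$ of order $k$ with $a+\ell$ inputs, where $a,\ell\geq1$, and by an
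arbitrary function $\theta:\mathbb{N}\cup\{\infty\}\to\cc$. On input
$v\in\cc^a$ it returns
$$\theta\bigl(\#\{u\in\cc^\ell: C'(v,u)=1\}\bigr).$$
A circuit has \emph{size} $s$ if it, and every circuit nested in it, has at
most $s$ gates, input gates included.
\end{definition}

Let \ck{k}\ be the class of languages decided by families of order $k$ and
polynomial size, and let \chc\ be the union of these classes. No uniformity is
required and the constants are arbitrary. We write $\pc/\poly$ for \ck{0}.

An existential block is a counting gate in which $\theta$ tests for a nonzero
count, so $\phc\subseteq\chc$. Taking for $\theta$ the binary digits of the
count shows that $\psharp\subseteq\ck{1}$.

\subsection{A Characterization of \vpbar\ and Some Consequences}

Our basic estimate applies to any circuit that distinguishes the zeros of $f$
from a general point.

\begin{theorem}\label{th_bound}
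Let $f$ be a polynomial of degree $d\geq1$. Suppose that a circuit of order
$k$ and size $s$ accepts every zero of $f$, and that the set it accepts is not
Zariski dense. Then
$$\bl(f)\leq d^3s\,(5s^3)^k.$$
\end{theorem}

Up to the polynomial in the bound, the case $k=0$ is B\"urgisser's
theorem~\cite{Bur04}. Once $k\geq1$ is allowed, the estimate has a converse.

\begin{theorem}\label{th_char}
For a p-family $(f_n)$ over \cc, the following are equivalent:
\begin{enumerate}
\item $(f_n)\in\vpbar$;
\item the graphs $\{(x,y):y=f_n(x)\}$ are decided by circuits of order $1$ and
  polynomial size;
\item the sets $Z(f_n)$ are decided by circuits of bounded order and
  polynomial size.
\end{enumerate}
\end{theorem}

We can now state the transfer theorem.

\begin{theorem}[main theorem]\label{th_main}
The following are equivalent:
\begin{enumerate}
\item every p-family in \uvps\ belongs to \vpbar;
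\item $\parc\subseteq\ck{1}$;
\item $\parc\subseteq\chc$.
\end{enumerate}
\end{theorem}

The hypothesis of~\cite{KP07} implies the first assertion, and its conclusion
implies the third. For that conclusion itself, in nonuniform form, we get an
exact criterion.

\begin{corollary}\label{cor_exact}
$\parc\subseteq\pc/\poly$ if and only if every p-family in \uvps\ belongs to
\vpbar\ and $\psharp\subseteq\pc/\poly$.
\end{corollary}

\begin{corollary}\label{cor_sep}
If $(\per_n)\notin\vpbar$, as announced in~\cite{Claude26,OpenAI26}, then
deciding whether a complex matrix has permanent zero is a problem in
$\parc^0$ that is not in \chc. In particular \npc, \phc\ and \psharp\ are
strictly contained in \parc.

Moreover, by Theorem~\ref{th_per}, any circuit of order $k$ and size $s$ that
decides $Z(\per_n)$ satisfies
$$(k+1)\log s=\Omega\bigl((\log n/\log\log n)^2\bigr).$$
Polynomial size therefore requires order $\Omega(\log n/(\log\log n)^2)$.
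\end{corollary}

\begin{remark}
Complex inputs are essential here, since one counting gate computes the
permanent of a 0-1 matrix. B\"urgisser conjectures that
$\vnp\not\subseteq\vpbar$ separates the nonuniform versions of \pc\ and
\npc~\cite{Bur26}. Corollary~\ref{cor_sep} shows that this cannot be proved by
a polynomial-time oracle reduction from the vanishing of the permanent to
Hilbert's Nullstellensatz, or to its counting version.
\end{remark}

\section{The Cost of a Variety}\label{sec_cost}

\subsection{Definition and First Properties}

Let $M=\{(a,b,e)\in\cc^3:ab=e\}$. We build varieties from copies of $M$ and
charge only for the number of copies.

\begin{definition}
The \emph{cost} $c(V)$ of a variety is the least upper bound that can be
derived from the following rules.
\begin{description}
\item[(R0)] $c(\cc^N)\leq0$ for all $N\geq0$, and $c(M)\leq1$.
\item[(R1)] $c(V\times W)\leq c(V)+c(W)$.
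\item[(R2)] $c(\overline{\lambda(V)})\leq c(V)$ for every affine map
  $\lambda$.
\item[(R3)] $c(W)\leq c(V)$ if $W$ is a component of the intersection of $V$
  with an affine hyperplane.
\end{description}
That is, $c(V)$ is the smallest $s$ for which $c(V)\leq s$ has a derivation.
A subset of $\cc^N$ is \emph{$s$-tame} if it is a finite Boolean combination
of varieties of cost at most $s$.
\end{definition}

There is no bound on the number of varieties in such a combination. Affine
subspaces have cost $0$, and cost is invariant under affine changes of
coordinates.

\begin{lemma}\label{lem_basic}
Let $V,W\subseteq\cc^N$ be varieties.
\begin{enumerate}
\item Every component of $V\cap W$ has cost at most $c(V)+c(W)$.
\item If $\varphi:\cc^n\to\cc^N$ is a polynomial map, every component of
  $\varphi^{-1}(V)$ has cost at most $c(V)+L(\varphi)$. In particular, all
  varieties have finite cost.
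\item If $V\neq\cc^N$, then $V$ is a finite intersection of irreducible
  hypersurfaces of cost at most $c(V)$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $X$ is closed and $H$ is a hyperplane, each component of $X\cap H$ is a
component of $X'\cap H$ for some component $X'$ of $X$. So (R3) extends, by
induction, to affine subspaces of any codimension. Intersecting $V\times W$
with the diagonal and projecting proves the first point.

For the second, take a computation of $\varphi$ with $s=L(\varphi)$
multiplications. On $\cc^n\times M^s\times V$, require that the $i$-th triple
consist of the two factors and the result of the $i$-th multiplication, and
that the last block be the output. These conditions are affine. The set they
define projects isomorphically onto $\varphi^{-1}(V)$.

For the third, let $r=\dim V$ and $p\notin V$. The closure
$D\subseteq\pp^{N-1}$ of the set of directions $[v-p]$, $v\in V$, has
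dimension at most $r$ and contains the points at infinity of $V$. Choose a
linear subspace $E$ of dimension $N-r-1$ with $\pp(E)\cap D=\emptyset$. The
projection along $E$ is finite on $V$, so $V+E$ is an irreducible
hypersurface. It contains $V$ and misses $p$. It is a linear image of
$V\times E$, so its cost is at most $c(V)$. By noetherianity, finitely many of
these hypersurfaces cut out $V$.\qed
\end{proof}

\subsection{From Cost to Border Complexity}

Let $\G_s$ be the set of holomorphic germs $\varphi:(\cc^r,0)\to\cc^N$, for
any $r$ and $N$, of the form
$$\varphi(x)=p+\Lambda(x,w(x)),$$
where $w=(w_1,\dots,w_s)$ is a holomorphic germ with $w(0)=0$ and
\begin{equation}\label{eq_system}
w_i=A_i(x,w)\,B_i(x,w)\qquad(1\leq i\leq s).
\end{equation}
Here $\Lambda$ is a linear map and the $A_i,B_i$ are linear forms without
constant term. Thus $w$ vanishes to order at least two. The
system~(\ref{eq_system}) need not be triangular: one may think of it as a
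circuit with cycles. Let $\Gb_s$ be the closure of $\G_s$, among holomorphic
germs, for coefficientwise convergence of Taylor series.

\begin{lemma}\label{lem_germs}
Let $\varphi\in\Gb_s$.
\begin{enumerate}
\item Composing $\varphi$ with an affine map on the left, or a linear map on
  the right, gives a germ in $\Gb_s$.
\item If $\psi\in\Gb_t$ has the same source, then
  $(\varphi,\psi)\in\Gb_{s+t}$. If both are scalar-valued, then
  $\varphi\psi\in\Gb_{s+t+1}$.
\item Let $\xi:\cc^N\to\cc^r$ be affine, with $\xi\varphi(0)=0$ and
  $\xi\varphi$ locally invertible at $0$. Then
  $\varphi\circ(\xi\varphi)^{-1}\in\Gb_s$.
\item If $\varphi$ is scalar-valued, its Taylor polynomial of order $d$ is a
  limit of polynomials $g$ with $\deg g\leq d$ and $L(g)\leq sd(d-1)/2$.
\end{enumerate}
\end{lemma}
\begin{proof}
All these operations are continuous on Taylor coefficients. (In the third,
subtract a constant from $\xi$ so that it vanishes at the base point of each
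approximating germ.) We may therefore assume $\varphi\in\G_s$ and
$\psi\in\G_t$.

The first point is clear. For the second, put the two systems side by side.
For the product, add one unknown, equal to
$(\varphi-\varphi(0))(\psi-\psi(0))$.

For the third, write $x'=\xi\varphi(x)=Jx+Kw$. The matrix $J$ is the
differential of $\xi\varphi$ at $0$, so it is invertible and
$x=J^{-1}(x'-Kw)$. Substituting this in $\Lambda$, $A_i$ and $B_i$ gives a
presentation in the variables $x'$ with the same number of unknowns.

For the fourth, let a superscript $(j)$ denote the homogeneous part of degree
$j$ in $x$. Then $w_i^{(j)}=\sum_{a=1}^{j-1}A_i^{(a)}B_i^{(j-a)}$, and the
factors are linear in $x$ and in parts of $w$ of degree less than $j$.
Computing all parts up to degree $d$ takes $s\sum_{j=2}^d(j-1)$
multiplications.\qed
\end{proof}

Let $p$ be a smooth point of a variety $V$ of dimension $r$. A
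\emph{parametrization} at $p$ is a germ of immersion $(\cc^r,0)\to(V,p)$. It
is a \emph{chart} if it is the local inverse of the restriction to $V$ of an
affine map $\xi$. Call $p$ \emph{$s$-good} if some parametrization at $p$ is
in $\Gb_s$. By the third point of Lemma~\ref{lem_germs}, every chart at $p$ is
then in $\Gb_s$.

The $s$-good points form a closed subset of the smooth locus. Indeed, if
$\varphi$ is a chart at $p$ and $x_m\to0$, then the germs
$x\mapsto\varphi(x_m+x)$ are charts at the points $\varphi(x_m)$, and they
converge to $\varphi$.

The crucial case of the next proposition is (R3), because a component of a
hyperplane section may be highly non-reduced or may lie in the singular locus.
As in~\cite{Bur04}, we approach it by nearby simple solutions.

\begin{proposition}\label{prop_good}
If $c(V)\leq s$, every smooth point of $V$ is $s$-good.
\end{proposition}
\begin{proof}
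We argue by induction on the derivation. By closedness it is enough to treat a
general point. Affine spaces are trivial, and $M$ has the parametrization
$(a+x_1,\,b+x_2,\,ab+bx_1+ax_2+w)$ with $w=x_1x_2$. Rule (R1) follows from
Lemma~\ref{lem_germs}.

For (R2), let $W=\overline{\lambda(V)}$. A general point of $W$ is smooth and
equals $\lambda(p)$, where $p$ is smooth on $V$ and the differential of
$\lambda$ maps $T_pV$ onto $T_{\lambda(p)}W$. If $\varphi\in\Gb_s$ is a
parametrization at $p$, the restriction of $\lambda\varphi$ to a suitable
linear subspace is a parametrization of $W$.

For (R3), let $W$ be a component of $V\cap Z(h)$ with $h$ affine. We may
assume that $h$ is not identically zero on $V$, so that $\dim W=r-1$, where
$r=\dim V$. Let $\nu:\widetilde V\to V$ be the normalization. It is finite and
surjective, so some component $\widetilde W$ of the zero set of $h\nu$ maps
onto $W$. A normal variety is smooth in codimension one. Hence a general point
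$q$ of $\widetilde W$ has the following properties:
\begin{itemize}
\item $\widetilde V$ and $\widetilde W$ are smooth at $q$;
\item $\widetilde W$ is the only component of the zero set of $h\nu$ through
  $q$;
\item $p=\nu(q)$ is smooth on $W$, and $\nu:\widetilde W\to W$ is a local
  isomorphism at $q$.
\end{itemize}
Let $\xi$ be an affine map defining a chart of $W$ at $p$, and let $t$ be a
local equation of $\widetilde W$ at $q$. Then $h\nu$ is $t^e$ times a unit,
for some $e\geq1$. Multiplying $t$ by an $e$-th root of this unit, we get
$h\nu=t^e$. The functions $t$ and $x=\xi\nu$ are local coordinates on
$\widetilde V$ at $q$. In these coordinates $\nu$ is a holomorphic map
$\Phi(t,x)$ with
$$h\,\Phi(t,x)=t^e,\qquad \xi\,\Phi(t,x)=x,$$
and $\Phi(0,\cdot)$ is a chart of $W$ at $p$.

There are pairs $(t_0,x_0)$ arbitrarily close to $0$ such that $t_0\neq0$ and
$\Phi(t_0,x_0)$ is smooth on $V$. At such a pair $(h,\xi)\circ\Phi$ is locally
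invertible. So, for the branch of the root that takes the value $t_0$ at
$\tau=0$, the germ
$$(\tau,x)\mapsto\Phi\bigl((t_0^e+\tau)^{1/e},\,x_0+x\bigr)$$
is a chart of $V$, with affine map $(h-t_0^e,\xi-x_0)$. It lies in $\Gb_s$ by
induction. Setting $\tau=0$ shows that $x\mapsto\Phi(t_0,x_0+x)$ is in
$\Gb_s$. Letting $(t_0,x_0)\to0$ gives $\Phi(0,\cdot)\in\Gb_s$.\qed
\end{proof}

To recover a polynomial from its branches, we split it into power series
roots, as is usual in factoring (see for instance~\cite{DSS22}).

\begin{proposition}\label{prop_border}
Let $f$ have degree $d\geq1$. If all components of $Z(f)$ have cost at most
$s$, where $s\geq1$, then $\bl(f)\leq d^3s$.
\end{proposition}
\begin{proof}
Write $x=(x',x_n)$. After an affine change of coordinates, $x_n^d$ has a
nonzero coefficient $\kappa$ in $f$, and the squarefree part of $f$ has simple
roots in $x_n$ when $x'=0$. Near $x'=0$ we then have
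$$f=\kappa\prod_{j=1}^d\bigl(x_n-\varphi_j(x')\bigr),$$
with holomorphic $\varphi_j$, repeated according to multiplicity. Each map
$x'\mapsto(x',\varphi_j(x'))$ is a chart of a component of $Z(f)$, so
$\varphi_j\in\Gb_s$ by Proposition~\ref{prop_good}. By Lemma~\ref{lem_germs},
the germ of $f$ is in $\Gb_{ds+d-1}$. Since $f$ is its own Taylor polynomial
of order $d$, we get $\bl(f)\leq(ds+d-1)d(d-1)/2\leq d^3s$.\qed
\end{proof}

\section{Eliminating a Block of Variables}\label{sec_elim}

We now show that the level sets of $z\mapsto\#A_z$ are tame when $A$ is tame.
A first attempt would eliminate the variables one at a time. This fails,
because each step combines two varieties and may double the cost. Instead we
remove the whole block at once and descend through the subvarieties $Y$ of the
base. Each step of the descent uses only \emph{one} copy of $Y$, so that the
costs add up.

Two lemmas prepare this. Say that a function $F$ on $\cc^n$ has \emph{step}
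$b$ if every variety $Y\subseteq\cc^n$ has finitely many proper subvarieties,
each of cost at most $c(Y)+b$, outside which $F$ is constant on $Y$.

\begin{lemma}\label{lem_step}
If $F$ has step $b$, it takes finitely many values and its level sets are
$nb$-tame.
\end{lemma}
\begin{proof}
By induction on $\dim Y$, the function $F$ takes finitely many values on $Y$,
and its level sets in $Y$ are $(c(Y)+b\dim Y)$-tame. Take $Y=\cc^n$.\qed
\end{proof}

The second lemma controls the points that escape to infinity.

\begin{lemma}\label{lem_escape}
Let $V\subseteq Y\times\cc^\ell$ be a variety with $\dim V\leq\dim Y$. There
are finitely many proper subvarieties of $Y$, of cost at most $c(V)+1$, such
that for every $y\in Y$ outside them, every sequence $(z_m,u_m)$ in $V$ with
$z_m\to y$ is bounded.
\end{lemma}
\begin{proof}
For each coordinate $u_i$ that is not identically zero on $V$, let $V_i$ be
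the closure of the projection to $(z,w)$ of the variety
$\{(z,u,w):(z,u)\in V,\ u_iw=1\}$. Then $c(V_i)\leq c(V)+1$ and
$\dim V_i\leq\dim Y$, and $V_i$ is not contained in $\{w=0\}$. The components
of $V_i\cap\{w=0\}$ can thus be viewed as proper subvarieties of $Y$, of cost
at most $c(V)+1$. If $u_i$ is unbounded along the sequence, then
$(y,0)\in V_i$.\qed
\end{proof}

\subsection{Projections}

\begin{proposition}\label{prop_exists}
Let $A\subseteq\cc^n\times\cc^\ell$ be $s$-tame, with $s\geq1$, and let
$N=n+\ell$. Then the projection $\pi(A)\subseteq\cc^n$ is $2N^2s$-tame.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem_step} it suffices to show that the indicator function of
$\pi(A)$ has step $(N+1)s$. Let $A$ be a Boolean combination of varieties
$X_1,\dots,X_m$ of cost at most $s$, and fix a variety $Y\subseteq\cc^n$.

Given a point of $A\cap(Y\times\cc^\ell)$, intersect $Y\times\cc^\ell$ with
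all the $X_j$ that contain this point, and let $V$ be a component through the
point. Let $V^\circ$ be $V$ minus the $X_j$ that do not contain $V$. All
points of $V^\circ$, among them the given one, lie in the same $X_j$. Thus
$A\cap(Y\times\cc^\ell)$ is a finite union of such sets $V^\circ$.

We can reach $V$ from $Y\times\cc^\ell$ by repeatedly intersecting with an
$X_j$ that contains $V$ but not the current variety, and keeping a component
that contains $V$. The dimension drops each time, so there are at most $N$
steps. By Lemma~\ref{lem_basic}, $c(V)\leq c(Y)+Ns$.

If no such $V$ dominates $Y$, we remove the varieties $\overline{\pi(V)}$ from
$Y$. What remains is disjoint from $\pi(A)$.

Suppose now that some $V$ dominates $Y$, and let $r=\dim Y$. Choose a smooth
point $v\in V^\circ$ at which $\pi|_V$ has rank $r$. Choose an affine subspace
through $v$ whose direction is a complement, in $\cc^N$, of the kernel of
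$\pi$ on $T_vV$. It meets $V$ transversally at $v$. The component $V'$ of the
intersection through $v$ has dimension $r$, dominates $Y$, and satisfies
$c(V')\leq c(V)$.

Remove from $Y$ the subvarieties given by Lemma~\ref{lem_escape} for $V'$.
Remove also the closures of the projections of the components of $V'\cap X_j$,
for all $X_j\not\supseteq V$. These components have dimension less than $r$,
because $v\notin X_j$. Everything removed has cost at most $c(Y)+(N+1)s$.

Let $y$ be a remaining point. Since $\pi(V')$ is dense in $Y$, there is a
sequence in $V'$ whose projections tend to $y$. It is bounded, so $V'$ has a
point above $y$. This point lies in no $X_j\not\supseteq V$, hence belongs to
$V^\circ\subseteq A$. So $y\in\pi(A)$.\qed
\end{proof}

\subsection{Counting}

We begin with fibers contained in a line.

\begin{lemma}\label{lem_line}
Let $A\subseteq\cc^n\times\cc$ be $s$-tame, with $s\geq1$. Then
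$z\mapsto\#A_z$ has step $2s$.
\end{lemma}
\begin{proof}
By the third point of Lemma~\ref{lem_basic}, $A$ is a Boolean combination of
irreducible hypersurfaces $Z(P)$ of cost at most $s$, where $P(z,t)$ ranges
over a finite set $\mathcal P$. Fix a variety $Y$ of dimension $r$. Let
$\mathcal P'$ consist of those $P\in\mathcal P$ that are not identically zero
on $Y\times\cc$. We remove two kinds of subvarieties from $Y$.
\begin{enumerate}
\item For $P\in\mathcal P'$, each component of $Z(P)\cap(Y\times\cc)$ has
  dimension $r$ and cost at most $c(Y)+s$. Remove the subvarieties given by
  Lemma~\ref{lem_escape} for these components.
\item For $P,Q\in\mathcal P'$, possibly equal, let
  $$T_{P,Q}=\{(z,t,t')\in Y\times\cc^2:P(z,t)=Q(z,t')=0\}.$$
  Its components have cost at most $c(Y)+2s$. For each component $V$ that has
  dimension at most $r$ and is not contained in $\{t=t'\}$, remove the
  closures of the projections of the components of $V\cap\{t=t'\}$.
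\end{enumerate}
All these subvarieties are proper and have cost at most $c(Y)+2s$. Let
$Y^\circ$ be what remains. It is connected, so it suffices to show that
$\#A_z$ is locally constant on $Y^\circ$.

For $z\in Y^\circ$ and $P\in\mathcal P'$, the roots of $P(z,\cdot)$ form a
bounded set by (1), so this polynomial is not zero. Let $R(z)$ be the finite
set of roots of all these polynomials. The fibers of $T_{P,Q}$ above $Y^\circ$
are finite. Hence every component of $T_{P,Q}$ with a point above $Y^\circ$
has dimension at most $r$.

Let $y_m\to y$ in $Y^\circ$. The sets $R(y_m)$ are uniformly bounded, by (1).
After passing to a subsequence, we may write
$R(y_m)=\{t_{m,1},\dots,t_{m,e}\}$ with $e$ fixed, where $t_{m,i}\to t_i$ and
the set of polynomials in $\mathcal P'$ vanishing at $(y_m,t_{m,i})$ does not
depend on $m$.

The limits $t_i$ are distinct. Suppose that $t_i=t_j$ with $i\neq j$.
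Infinitely many of the points $(y_m,t_{m,i},t_{m,j})$ lie in a single
component $V$ of some $T_{P,Q}$. This component is of the kind considered in
(2), and it contains $(y,t_i,t_i)$. This contradicts $y\in Y^\circ$.

Let $P\in\mathcal P'$. A limit of roots of $P(y_m,\cdot)$ is a root of
$P(y,\cdot)$. Conversely, since $P(y,\cdot)\neq0$, each of its roots is a
limit of roots of $P(y_m,\cdot)$, by Hurwitz's theorem. It follows that
$t_{m,i}\mapsto t_i$ is a bijection from $R(y_m)$ to $R(y)$ that preserves the
set of vanishing polynomials. Outside $R(z)$ the vanishing polynomials are
exactly those of $\mathcal P\setminus\mathcal P'$, for every $z\in Y^\circ$.
Therefore $\#A_{y_m}=\#A_y$ along the subsequence. As the sequence was
arbitrary, the count is locally constant.\qed
\end{proof}

\begin{proposition}\label{prop_count}
Let $A\subseteq\cc^n\times\cc^\ell$ be $s$-tame, with $s,\ell\geq1$, and let
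$N=n+\ell$. Then $z\mapsto\#A_z$ takes finitely many values, and its level
sets are $4N^3s$-tame.
\end{proposition}
\begin{proof}
Let $D\geq1$ bound the cardinalities of the finite fibers of $A$. For
$a=0,\dots,\ell D^2$ put $\lambda_a(u)=u_1+au_2+\dots+a^{\ell-1}u_\ell$. Two
distinct points have the same image for fewer than $\ell$ values of $a$, so
some $\lambda_a$ is injective on any given finite fiber. The $\lambda_a$ span
the dual space, so some $\lambda_a$ has infinite image on any given infinite
fiber. Hence
$$\#A_z=\max_a\#\lambda_a(A_z).$$
After a linear change of the variables $u$, Proposition~\ref{prop_exists}
shows that $\{(z,\lambda_a(u)):(z,u)\in A\}$ is $2N^2s$-tame. By
Lemmas~\ref{lem_line} and~\ref{lem_step}, each function
$z\mapsto\#\lambda_a(A_z)$ has finitely many level sets, all $4N^3s$-tame. The
level sets of the maximum are Boolean combinations of these.\qed
\end{proof}

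\section{Proof of the Main Theorem}\label{sec_proof}

\subsection{From Decision to Approximation}

\begin{proposition}\label{prop_tame}
The set accepted by a circuit of order $k$ and size $s$ is $T_k$-tame, where
$T_k=s(5s^3)^k$.
\end{proposition}
\begin{proof}
We use induction on $k$. If $k\geq1$, Proposition~\ref{prop_count} shows that
each counting gate, as a function of its own inputs, has finitely many level
sets, all $4s^3T_{k-1}$-tame.

Assign to each test gate and each counting gate one of its finitely many
possible values, and treat these values as constants. The inputs of each such
gate then become a polynomial map $\varphi$ of the input $x$ of the circuit,
with $L(\varphi)\leq s$. Following the gates in topological order, we see that
the circuit produces the assigned values on $x$ exactly when each $\varphi(x)$
lies in the corresponding level set. For a test gate this set is $\{0\}$ or
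its complement, which is $0$-tame.

By Lemma~\ref{lem_basic}, the set of these $x$ is $s$-tame if $k=0$. Otherwise
it is $(4s^3T_{k-1}+s)$-tame, and $4s^3T_{k-1}+s\leq T_k$. The accepted set is
a finite union of such sets.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{th_bound}]
The accepted set is a Boolean combination of varieties $X_j\subseteq\cc^n$ of
cost at most $T_k$. Let $Z$ be a component of $Z(f)$, and suppose that $Z$ is
not one of the $X_j$. Since $Z$ is a hypersurface, every $X_j$ containing it
is $\cc^n$. A general point of $Z$ and a general point of $\cc^n$ then lie in
the same $X_j$. But the first is accepted and the second is not, a
contradiction. So $c(Z)\leq T_k$, and Proposition~\ref{prop_border}
applies.\qed
\end{proof}

\subsection{From Approximation to Decision}

The converse rests on the fact that counting detects membership in the closure
of an image.

\begin{lemma}\label{lem_closure}
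Let $\Theta:\cc^r\to\cc^\mu$ be a polynomial map whose image has a closure $X$
of dimension $r$, where $1\leq r<\mu$. Let $p\in\cc^\mu$. For a matrix
$\Gamma\in\cc^{r\times\mu}$ and a vector $\gamma\in\cc^r$, put
\begin{align*}
N_0&=\#\{u:\Gamma(\Theta(u)-p)=0,\ \Theta(u)\neq p\},\\
N_1&=\#\{u:\Gamma(\Theta(u)-p)=\gamma\}.
\end{align*}
For $(\Gamma,\gamma)$ in a dense Zariski-open set, both numbers are finite,
and $N_0\neq N_1$ if and only if $p\in X$.
\end{lemma}
\begin{proof}
There are an integer $\delta\geq1$ and a dense open set $X^\circ\subseteq X$
whose points have exactly $\delta$ preimages. Let $\widehat X$ be the
projective closure of $X$. The set $B=\widehat X\setminus X^\circ$ has
dimension less than $r$.

A general linear subspace of codimension $r$ avoids $B$ and meets $\widehat X$
in $\deg X$ points. Thus $N_1=\delta\deg X$.

By projection from $p$, a general linear subspace of codimension $r$ through
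$p$ avoids $B\setminus\{p\}$. It meets $\widehat X\setminus\{p\}$ in
$\deg X-\mathrm{mult}_pX$ points, where the multiplicity is $0$ if $p\notin X$
and positive otherwise; this is the classical degree formula for a projection
\cite[\S5A]{Mum76}. Thus $N_0=\delta(\deg X-\mathrm{mult}_pX)$.\qed
\end{proof}

The next proof uses two known tools: the test sequences of Heintz and
Schnorr~\cite{HS80}, which yield a finite map as in~\cite{Mul17}, and Koiran's
majority vote over generic points~\cite{Koi97}.

\begin{proposition}\label{prop_graph}
Let $f\in\cc[x_1,\dots,x_n]$ have degree at most $d$ and border complexity at
most $s$. Then the graph of $f$ is decided by a circuit of order $1$ and size
polynomial in $n$, $d$ and $s$.
\end{proposition}
\begin{proof}
Consider the general computation with $s$ multiplications, in which each
factor and the output are affine combinations, with indeterminate
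coefficients, of the $x_i$ and the earlier products. Truncate its output at
degree $d$ in $x$. This gives a polynomial map from a parameter space of
dimension $O((s+n)^2)$ to $\cc[x]_{\leq d}$. The closure $W$ of its image is
an irreducible cone that contains $f$. Let $r=\dim W\geq1$. Restricting to a
suitable affine subspace of parameters, we obtain a dominant map
$\psi:\cc^r\to W$. The polynomial $(u,x)\mapsto\psi(u)(x)$ has a circuit of
polynomial size.

\emph{Encoding by values.} The cone $W'=\overline{W-W}$ has dimension at most
$2r$. There are points $a_1,\dots,a_{2r}\in\cc^n$ such that $0$ is the only
element of $W'$ vanishing at all of them. Indeed, suppose some points are
chosen, and pick a nonzero polynomial in each positive-dimensional component
of the cone of elements that vanish there. A next point at which none of these
polynomials vanishes lowers the dimension of that cone.

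The linear map $E(g)=(g(a_1),\dots,g(a_{2r}))$ is therefore injective on $W$.
Since $W$ is a closed cone and $E$ has no zero on its unit sphere, $\|g\|$ is
bounded on $W$ by a constant times $\|E(g)\|$.

For an input $(x,y)\in\cc^{n+1}$, define
$$\Theta_x(u)=\bigl(E(\psi(u)),\,\psi(u)(x)\bigr),\qquad p=(E(f),y),$$
and let $X_x\subseteq\cc^{2r+1}$ be the closure of the image of $\Theta_x$. It
has dimension $r$, because $E$ is injective on $W$. We claim that $p\in X_x$
if and only if $y=f(x)$. If $y=f(x)$, this follows from the fact that $f$ is a
limit of polynomials $\psi(u_m)$. Conversely, suppose $\Theta_x(u_m)\to p$.
Then $\psi(u_m)$ is bounded, so a subsequence converges to some $g\in W$. We
have $E(g)=E(f)$ and $g(x)=y$, whence $g=f$ and $y=f(x)$.

\emph{The circuit.} Hardwire $E(f)$, the $a_j$ and a pair $(\Gamma,\gamma)$.
Two counting gates compute the numbers $N_0$ and $N_1$ of
Lemma~\ref{lem_closure} from $(x,y)$, with $\theta(j)=j$ and
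$\theta(\infty)=-1$. The pair \emph{votes} for $y=f(x)$ if $N_0\neq N_1$.

Let $K$ be the field generated over $\mathbb Q$ by the coefficients of $f$ and
$\psi$ and the coordinates of the $a_j$. The set of $(x,y,\Gamma,\gamma)$ for
which the vote is wrong is constructible over $K$. By
Lemma~\ref{lem_closure}, its fiber above any $(x,y)$ is not dense. So the vote
is right whenever the $e$ entries of $(\Gamma,\gamma)$ are algebraically
independent over $K(x,y)$.

Choose $2n+3$ pairs whose entries, taken all together, are algebraically
independent over $K$. Suppose that $j$ of them vote wrongly on $(x,y)$. The
field generated by $x$, $y$ and these $j$ pairs has transcendence degree over
$K$ at least $je$ and at most $n+1+j(e-1)$. Hence $j\leq n+1$, and the
majority is right on every input.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{th_char}]
Proposition~\ref{prop_graph} shows that (1) implies (2). Setting $y=0$ shows
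that (2) implies (3). Theorem~\ref{th_bound} shows that (3) implies (1), the
case of constant $f_n$ being trivial.\qed
\end{proof}

\subsection{Application to PAR$_{\cc}$ Problems}

\begin{proof}[of Theorem~\ref{th_main}]
Assume (1), and let $A\in\parc$. Treating the machine constants as extra
inputs, we may suppose that $A\in\parc^0$. By Theorem~\ref{th_kp}, $A$ is
decided by circuits of polynomial size with zero tests for a \uvps\ family
$(f_n)$.

We lower the degree by the usual substitution. Write $f_n$ as a sum of terms
$\pm2^i x^\alpha$, one for each nonzero bit of each coefficient. Expand $i$
and the exponents $\alpha_l$ in binary, and replace $2^{2^j}$ and $x_l^{2^j}$
by new variables. The result is a multilinear polynomial $g_n$ in polynomially
many variables, whose coefficients lie in $\{0,\pm1\}$ and are computable in
polynomial space. So $(g_n)$ is a p-family in \uvps, and it is in \vpbar\ by
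(1). Each test of $f_n$ amounts to repeated squaring followed by a test of
$g_n$. By Proposition~\ref{prop_graph}, the latter is performed by a circuit
of order $1$ and polynomial size. This proves (2), and (2) trivially implies
(3).

Assume (3), and let $(f_n)$ be a p-family in \uvps. By adding dummy variables
we may suppose that the number of variables is a strictly increasing
polynomial in $n$. By Theorem~\ref{th_kp}, the language $\bigcup_nZ(f_n)$ is
in $\parc^0$, hence in \chc. Theorem~\ref{th_char} gives
$(f_n)\in\vpbar$.\qed
\end{proof}

\begin{proof}[of Corollary~\ref{cor_exact}]
Both conditions are necessary, by Theorem~\ref{th_main} and the inclusion
$\psharp\subseteq\parc$. Conversely, the circuits just constructed for \parc\
use their counting gates only to decide whether two algebraic circuits, with
given constants, accept the same number of points. This problem is in \psharp.
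If it has algebraic circuits of polynomial size, we can substitute them for
the counting gates.\qed
\end{proof}

\begin{proof}[of Corollary~\ref{cor_sep}]
The permanent is a p-family in \uvps, so its vanishing is a $\parc^0$ problem.
If $(\per_n)\notin\vpbar$, this problem is not in \chc, by
Theorem~\ref{th_char}. The classes \npc, \phc\ and \psharp\ are contained in
both \parc\ and \chc, so they differ from \parc.

For the quantitative bound, note that $\per_n$ is a limit of polynomials
having circuits with $O((\bl(\per_n)+n^2)^2)$ gates. It is then also the limit
of their components of degree $n$. Theorem~\ref{th_per} thus gives
$\log\bl(\per_n)=\Omega((\log n/\log\log n)^2)$. A circuit deciding
$Z(\per_n)$ has size $s\geq n^2$. For $n\geq3$, Theorem~\ref{th_bound} yields
$\bl(\per_n)\leq n^3s(5s^3)^k\leq s^{4(k+1)}$.\qed
\end{proof}

The proofs use characteristic zero in Proposition~\ref{prop_good}, and
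algebraic closedness throughout Section~\ref{sec_elim}. We leave open the
corresponding statements in positive characteristic and over the ordered field
of real numbers.

\end{document}
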